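\documentclass[11pt]{article}
\usepackage[a4paper,left=2cm,right=2cm,top=1.5cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of finite speed of propagation for the multiplicative stochastic wave equation in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
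\maketitle

\begin{abstract}\noindent
We give a short proof of Zachhuber's theorem that the cubic wave equation with a spatial white noise potential on $\R^2$ or $\R^3$ has finite speed of propagation and is globally well-posed. Completing a square gives the renormalised equation a nonnegative energy density, after which the classical light cone argument applies. The proof gives speed one and allows any data of locally finite energy.
\end{abstract}

\section{Introduction}

We consider the Cauchy problem formally written as
\begin{equation}\label{eq:formal}
\partial_t^2u-Hu=-\lambda u^3\ \text{ on }\R_+\times\R^d,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1),
\end{equation}
where $d=2,3$, $\lambda\ge0$, and $H=\Delta+\xi-\infty$ is the \emph{Anderson Hamiltonian} with spatial white noise $\xi$. On compact domains this operator was constructed in \cite{AC,GUZ,Labbe}, and Gubinelli, Ugurcan and Zachhuber \cite{GUZ} solved \eqref{eq:formal} on the torus. Zachhuber \cite{Z} treated the whole space, where $H$ is not semibounded. He proved local energy bounds in cones of speed two for the linear and the cubic equation \cite[Theorems 3 and 4]{Z}. From these he deduced his main result \cite[Theorem 5]{Z}: for a certain random function $W_>$ and all data in $e^{W_>}\cH^1\times L^2$, there is a unique solution in
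\[
C([0,T];e^{W_>}\cH^1_\loc)\cap C^1([0,T];L^2_\loc),
\]
and inside backward light cones it depends continuously on the data. Our purpose is to give a simpler proof of these results.

The obstacle in \cite{Z} is that the energy density contains a distribution and so has no sign. The flux through the side of a smoothed cone is estimated there by Besov duality, the fractional Leibniz rule, the Besov regularity of indicator functions and extension operators on annuli. We use a different energy density. The distribution has the form $\dv F+g$ with $F$ and $g$ locally bounded. Integrating by parts and completing the square gives
\begin{equation}\label{eq:idea}
H=-D^*D+V,\qquad D(\varphi u)=\varphi Du+u\nabla\varphi,
\end{equation}
where $D$ is a first order operator and $V$ is a locally bounded function. The flux $\partial_tu\,Du$ is then bounded \emph{pointwise} by $\frac12(|\partial_tu|^2+|Du|^2)$, exactly as for the free wave equation. The rest of the proof needs only Sobolev's inequality, the spectral theorem, a contraction and Gronwall's lemma. It treats the linear and the cubic equation together, and multiplication by the indicator of a ball replaces the localising operators of \cite{GH}. The final statement is Theorem \ref{thm:main}. The particular weighted energies of \cite{Z} are recovered in Corollary \ref{cor:Z}.

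Two other approaches are known. An argument due to Gubinelli, sketched in \cite[Remark 4]{Z}, derives speed one from resolvent convergence of regularised operators. It concerns the linear equation and does not give local energy bounds. Ugurcan \cite{U} solved the cubic equation for $d=2$ using paracontrolled calculus, resolvent convergence and compactness. For the Schr\"odinger analogue see \cite{DW,MZ}.

The ingredients of our proof have a long history. The exponential transform is due to Hairer and Labb\'e \cite{HL}, and it was used to construct the quadratic form of $H$ in \cite{GUZ,MvZ,MO}. Writing a singular potential as a derivative goes back at least to Fukushima and Nakao \cite{FN}; see \cite{MV} for higher dimensions. In one dimension \eqref{eq:idea} is a form of the Miura factorisation \cite{KPST}. It is also well known that the commutator of a first order operator with cut-off functions governs the speed of propagation, see \cite{MM}. Like \cite{Z}, we use Tartar's Lipschitz weights \cite{Tartar} in the classical cone argument \cite{Evans}, and we glue solutions of truncated equations. Our contribution is the observation that the factorisation, performed after the exponential transform, removes the harmonic analysis from the problem.

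We use the following notation. The open ball with centre $x$ and radius $r$ is $B(x,r)$, and $B(r)=B(0,r)$. We write $\chi_A$ for the indicator of $A$, $\cH^1$ and $\cH_0^1$ for the usual Sobolev spaces, $(\cdot,\cdot)$ for the $L^2$ product or a dual pairing, and $\jb{k}=(1+|k|^2)^{1/2}$. The symbol $\lesssim$ means inequality up to a constant factor. Solutions are real valued.

Section \ref{sec:noise} defines $H$ and proves \eqref{eq:idea}. Section \ref{sec:bounded} solves the equation when the coefficients are bounded, Section \ref{sec:speed} contains the estimates in cones, and Section \ref{sec:final} concludes. The facts about the noise that are needed to define $H$ are taken from earlier papers in \cite{Z}. We prove the version we need in the appendix, so that no lemma of \cite{Z} is used.

\section{The exponential transform and the factorisation}\label{sec:noise}

\subsection{The noise term as a divergence}

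Let $\xi^\eps=\xi*\eps^{-d}\eta(\cdot/\eps)$ for $0<\eps\le1$, where $\eta$ is a real Schwartz function with integral one. Set
\[
X^\eps=(1-\Delta)^{-1}\xi^\eps,\qquad
Y^\eps=\begin{cases}0,&d=2,\\ (1-\Delta)^{-1}\big(|\nabla X^\eps|^2-\E|\nabla X^\eps|^2\big),&d=3,\end{cases}
\]
and let $c^\eps=\E|\nabla X^\eps|^2+\E|\nabla Y^\eps|^2$ be the renormalisation constant. Given $h^\eps\in C^2(\R^d)$, put
\[
W^\eps=X^\eps+Y^\eps+h^\eps,\qquad Z^\eps=\Delta W^\eps+|\nabla W^\eps|^2+\xi^\eps-c^\eps .
\]
For $v,\phi\in C_c^\infty$, integration by parts gives
\begin{equation}\label{eq:smooth}
\big((\Delta+\xi^\eps-c^\eps)e^{W^\eps}v,\,e^{W^\eps}\phi\big)=-(e^{2W^\eps}\nabla v,\nabla\phi)+(e^{2W^\eps}Z^\eps,v\phi).
\end{equation}
The following statement, proved in the appendix, is all that we need from probability.

\begin{proposition}\label{prop:noise}
Suppose that $h^\eps$ converges in probability in $C^1_\loc$ as $\eps\to0$. Then there are continuous vector fields $F^\eps$ and continuous functions $g^\eps$ such that
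\[
e^{2W^\eps}Z^\eps=\dv F^\eps+g^\eps,
\]
and $(W^\eps,F^\eps,g^\eps)$ converges locally uniformly, in probability, to a limit $(W,F,g)$. The hypothesis holds for
\begin{equation}\label{eq:h}
h^\eps=2(1-\Delta)^{-1}(\nabla X^\eps\cdot\nabla Y^\eps)-W_\le,
\end{equation}
where $W_\le$ is any random function of class $C^2$.
\end{proposition}

Fix a realisation of the continuous fields $W,F,g$. Everything up to the appendix is now deterministic. As usual, the singular product $e^{2W}Z$ means the limit of its regularisations, so $e^{2W}Z=\dv F+g$. The limit of \eqref{eq:smooth} defines $H$:
\begin{equation}\label{eq:H}
(He^Wv,e^W\phi):=-(e^{2W}\nabla v,\nabla\phi)-\int F\cdot\nabla(v\phi)+\int gv\phi .
\end{equation}
This extends by continuity to $v\in\cH^1_\loc$ and compactly supported $\phi\in\cH^1$.

With the choice \eqref{eq:h}, and $W_\le$ the regular function so denoted in \cite{Z}, our $W$ and $Z$ are the fields $W_>$ and $Z$ of that paper. Then \eqref{eq:H} is the pairing used there to define weak solutions. A finite change of the renormalisation constant only adds a constant to the function $V$ below.

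\begin{remark}\label{rem:besov}
The input used in \cite{Z} is that $e^{2W}Z$ lies locally in a H\"older--Besov space $\cC^{-\alpha}$ with $\alpha<1$. A reader who grants this can skip the appendix. Indeed, if $\zeta\in\cC^{-\alpha}$, then $g=(1-\Delta)^{-1}\zeta\in\cC^{2-\alpha}$ and $F=-\nabla g$ are bounded, and $\zeta=\dv F+g$. Local representations are glued by a partition of unity, using $\vartheta\dv F=\dv(\vartheta F)-F\cdot\nabla\vartheta$.
\end{remark}

\subsection{Completing the square}

Define the locally bounded functions $b=e^{-2W}F$ and $V=e^{-2W}g+|b|^2$, and the operator
\begin{equation}\label{eq:D}
Du:=e^W(\nabla v+bv),\qquad u=e^Wv\in e^W\cH^1_\loc .
\end{equation}

\begin{lemma}\label{lem:factor}
For $u\in e^W\cH^1_\loc$ and compactly supported $\psi\in e^W\cH^1$,
\[
(Hu,\psi)=-(Du,D\psi)+(Vu,\psi).
\]
\end{lemma}

\begin{proof}
Write $u=e^Wv$ and $\psi=e^W\phi$. Then
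\[
Du\cdot D\psi=e^{2W}\nabla v\cdot\nabla\phi+F\cdot\nabla(v\phi)+|b|^2u\psi .
\]
Integrate and compare with \eqref{eq:H}.
\end{proof}

From now on a \emph{triple} $(W,b,V)$ consists of any locally bounded measurable functions on $\R^d$ with values in $\R$, $\R^d$ and $\R$, and $D$ is given by \eqref{eq:D}. We need two properties of $D$. The first is immediate from the definition:
\begin{equation}\label{eq:leibniz}
D(\varphi u)=\varphi Du+u\nabla\varphi\qquad\text{for Lipschitz }\varphi .
\end{equation}
The second is that $|Du|+|u|$ and $|\nabla v|+|v|$ are pointwise comparable, with constants depending only on bounds for $|W|$ and $|b|$. The scaled Sobolev inequality on a ball of radius $r$ reads $\|v\|_{L^6}\lesssim r^{-d/3}(r\|\nabla v\|_{L^2}+\|v\|_{L^2})$. Since $d\le3$, it gives
\begin{equation}\label{eq:sobolev}
\|u\|_{L^6(B(x,r))}\le\frac Cr\Big(\int_{B(x,r)}|Du|^2+u^2\Big)^{1/2},\qquad 0<r\le r_0,
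\end{equation}
where $C$ depends only on $r_0$ and on bounds for $|W|$ and $|b|$ on the ball.

\begin{definition}\label{def:weak}
For a ball $U$ let $\cX_T(U)=C([0,T];e^W\cH^1(U))\cap C^1([0,T];L^2(U))$. We say that $w\in\cX_T(U)$ solves $\partial_t^2w+D^*Dw=f$ in $U$ if
\[
\frac d{dt}(\partial_tw,\psi)+(Dw,D\psi)=(f,\psi)\qquad\text{for all }\psi\in e^W\cH^1_0(U),
\]
as distributions on $(0,T)$. A \emph{weak solution} for the triple $(W,b,V)$ is a function $u$ which, for every ball $U$, belongs to $\cX_T(U)$ and solves in $U$ the equation
\begin{equation}\label{eq:wave}
\partial_t^2u+D^*Du=Vu-\lambda u^3 .
\end{equation}
\end{definition}

By Lemma \ref{lem:factor}, for the triple built from the noise these are exactly the weak solutions of \eqref{eq:formal} in the sense and in the class of \cite[Theorem 5]{Z}.

\section{Global solutions for the equation with bounded coefficients}\label{sec:bounded}

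For $\mu\ge0$ we introduce the energy density and the local energy norm
\[
\cE_\mu(w):=\frac12\big(|\partial_tw|^2+|Dw|^2+w^2\big)+\frac\mu4w^4,\qquad
\|w(t)\|_{x,r}^2:=2\int_{B(x,r)}\cE_0(w)(t).
\]
All our estimates come from one identity.

\begin{lemma}\label{lem:energy}
Let $w\in\cX_T(U)$ solve $\partial_t^2w+D^*Dw+w+\mu w^3=f$ in a ball $U$, with $f\in C([0,T];L^2(U))$. Let $\varphi$ be Lipschitz on $[0,T]\times\overline U$ and vanish on $[0,T]\times\partial U$. Then, for $0\le s\le T$,
\begin{equation}\label{eq:energy}
\Big[\int_U\varphi\,\cE_\mu(w)\Big]_{t=0}^{t=s}=\int_0^s\!\!\int_U\Big(\partial_t\varphi\,\cE_\mu(w)-\partial_tw\,Dw\cdot\nabla\varphi+\varphi f\partial_tw\Big).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $w\in C^2([0,T];e^W\cH^1(U))$. Then
\[
\partial_t\cE_\mu(w)=\partial_tw\,(\partial_t^2w+w+\mu w^3)+Dw\cdot D\partial_tw .
\]
At each time test the equation with $\psi=\varphi\,\partial_tw$. By \eqref{eq:leibniz}, $D\psi=\varphi D\partial_tw+\partial_tw\nabla\varphi$, and \eqref{eq:energy} follows.

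In general we mollify in time. Take $\vartheta\in C_c^\infty(0,1)$ with integral one and write $w_\delta(t)=\int w(t+\delta a)\vartheta(a)\,da$. On $[0,T-\delta]$ the function $w_\delta$ is smooth in time and solves the same equation with right-hand side $f_\delta+\mu\big((w_\delta)^3-(w^3)_\delta\big)$. For $s<T$ we have $w_\delta\to w$ in $\cX_s(U)$. By \eqref{eq:sobolev} the right-hand side therefore tends to $f$ in $C([0,s];L^2(U))$, and \eqref{eq:energy} passes to the limit. The case $s=T$ follows by continuity.
\end{proof}

Existence for bounded coefficients is now the classical argument of Segal \cite{Segal}.

\begin{theorem}\label{thm:bounded}
If $W,b,V$ are bounded and $(u_0,u_1)\in e^W\cH^1\times L^2$, then there is a weak solution $u\in C(\R_+;e^W\cH^1)\cap C^1(\R_+;L^2)$ with these data.
\end{theorem}

\begin{proof}
The form $\|Du\|_{L^2}^2+\|u\|_{L^2}^2$ on the dense subspace $e^W\cH^1\subset L^2$ is comparable to $\|e^{-W}u\|^2_{\cH^1}$, hence closed. It therefore equals $\|\Lambda u\|^2_{L^2}$ for a self-adjoint operator $\Lambda\ge1$ with domain $e^W\cH^1$. As $\cH^1\subset L^6$, the map $N(u)=(1+V)u-\lambda u^3$ from $e^W\cH^1$ to $L^2$ is Lipschitz on bounded sets. The contraction principle in $C([0,T_*];e^W\cH^1)$ thus solves
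\[
u(t)=\cos(t\Lambda)u_0+\frac{\sin(t\Lambda)}{\Lambda}u_1+\int_0^t\frac{\sin((t-s)\Lambda)}{\Lambda}N(u(s))\,ds,
\]
with $T_*>0$ uniform on bounded sets of data. Differentiating shows that $u\in C^1([0,T_*];L^2)$ and that $u$ is a weak solution.

Apply Lemma \ref{lem:energy} with $\mu=\lambda$, $f=(1+V)u$, $U=B(n)$ and $\varphi(y)=1-|y|/n$, and let $n\to\infty$. The total energy $E=\int_{\R^d}\cE_\lambda(u)$ satisfies
\[
E(s)=E(0)+\int_0^s((1+V)u,\partial_tu)\,dt\le E(0)+(1+\|V\|_{L^\infty})\int_0^sE(t)\,dt .
\]
By Gronwall's lemma $(u,\partial_tu)$ stays bounded in $e^W\cH^1\times L^2$ on bounded time intervals. The local construction can therefore be iterated up to any time.
\end{proof}

\section{Unit speed of propagation}\label{sec:speed}

In Lemma \ref{lem:energy} take $U=B(x,r)$ and
\[
\varphi(t,y)=\min\{1,\,n(r-t-|y-x|)_+\}.
\]
Then $\partial_t\varphi=-|\nabla\varphi|$ almost everywhere. Since $|\partial_tw|\,|Dw|\le\cE_\mu(w)$, the first two terms on the right of \eqref{eq:energy} have a nonpositive sum. Letting $n\to\infty$ we obtain, for $s\le T$ and $s<r$,
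\begin{equation}\label{eq:cone}
\int_{B(x,r-s)}\cE_\mu(w)(s)\le\int_{B(x,r)}\cE_\mu(w)(0)+\int_0^s\!\!\int_{B(x,r-t)}f\,\partial_tw\,dy\,dt .
\end{equation}

\begin{theorem}[Speed of propagation]\label{thm:speed}
Let $u$ be a weak solution on $[0,T]$ for a triple $(W,b,V)$. Let $x\in\R^d$, $0\le s<r\le r_0$ and $s\le T$.
\begin{enumerate}[i.]
\item With $C=1+\|V\|_{L^\infty(B(x,r))}$,
\begin{equation}\label{eq:apriori}
\int_{B(x,r-s)}\cE_\lambda(u)(s)\le e^{Cs}\int_{B(x,r)}\cE_\lambda(u)(0).
\end{equation}
\item If $\tilde u$ is a weak solution on $[0,T]$ for a triple that agrees with $(W,b,V)$ on $B(x,r)$, then
\begin{equation}\label{eq:diff}
\|(u-\tilde u)(s)\|_{x,r-s}\le\Big(\frac r{r-s}\Big)^K\|(u-\tilde u)(0)\|_{x,r}.
\end{equation}
The constant $K$ depends only on $\lambda$, $r_0$, bounds for the two triples on $B(x,r_0+1)$ and, if $\lambda>0$, bounds for the energy norms of the two sets of data on that ball.
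\end{enumerate}
In particular, if the data also agree on $B(x,r)$, then $u=\tilde u$ in the cone $\{(s,y):|y-x|<r-s\}$.
\end{theorem}

\begin{proof}
For i., use \eqref{eq:cone} with $\mu=\lambda$ and $f=(1+V)u$. We have $|f\partial_tu|\le C\cE_\lambda(u)$, so Gronwall's lemma applies.

For ii., first use i.\ with radius $r_0+1$, together with \eqref{eq:sobolev} for radii in $[1,r_0+1]$. This bounds the norms of $u(t)$ and $\tilde u(t)$ in $L^6(B(x,r-t))$, for $t\le s$, by a constant $M$ depending only on the listed quantities. The difference $w=u-\tilde u$ solves $\partial_t^2w+D^*Dw+w=f$ in $B(x,r)$, with
\[
f=\big(1+V-\lambda(u^2+u\tilde u+\tilde u^2)\big)w .
\]
H\"older's inequality and \eqref{eq:sobolev} give, with Lebesgue norms taken over $B(x,r-t)$,
\[
\|f(t)\|_{L^2}\le C\|w(t)\|_{L^2}+3\lambda M^2\|w(t)\|_{L^6}\le\frac K{r-t}\|w(t)\|_{x,r-t}.
\]
Hence \eqref{eq:cone} with $\mu=0$ yields
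\[
\|w(s)\|^2_{x,r-s}\le\|w(0)\|^2_{x,r}+\int_0^s\frac{2K}{r-t}\|w(t)\|^2_{x,r-t}\,dt,
\]
and \eqref{eq:diff} follows from Gronwall's lemma.
\end{proof}

The rest of this section translates Theorem \ref{thm:speed} into the language of \cite[Theorems 3 and 4]{Z}. It is not needed for Section \ref{sec:final}. Let $(W,b,V)$ be the triple built from the noise. In \cite{Z} one splits $Z=Z_>+Z_\le$ with $Z_\le$ locally bounded, and defines $H_R$ by replacing $Z_\le$ with $\chi_{B(R)}Z_\le$. Thus $H_R$ corresponds to the triple
\[
\big(W,\ b,\ V-(1-\chi_{B(R)})Z_\le\big),
\]
and we set $H_\infty=H$. For $w=e^Wv$, $0\le s\le t$ and a constant $\mathbf C$, the local energy of \cite{Z} is
\[
e_{t,x}[w](s)=\frac12\int\varphi_se^{2W}\big(|\partial_tv|^2+|\nabla v|^2+\mathbf Cv^2\big)-\frac12(e^{2W}Z_>,\varphi_sv^2),\qquad
\varphi_s=\int_0^1\chi_{B(x,2(t-s)+a)}\,da,
\]
where $v$ and its derivatives are evaluated at time $s$.

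\begin{corollary}\label{cor:Z}
Let $0<L\le R\le\infty$, and let $u^{(L)}$ and $u^{(R)}$ be weak solutions on $[0,T]$ for $H_L$ and $H_R$. If their data agree on $B(L)$, then they agree on $\{(s,y):|y|+s<L\}$.

For general data, let $(t,x)$ range over a bounded subset of $[0,T]\times\R^d$. If $\mathbf C$ is large enough, independently of the data, then there is a constant $C$ such that
\[
0\le e_{t,x}[w](s)\le C\,e_{t,x}[w](0),\qquad 0\le s\le t .
\]
This holds for $w=u^{(L)}$ and $w=u^{(R)}$, and for $w=u^{(R)}-u^{(L)}$ when $B(x,2t+1)\subset B(L)$. The constant $C$ depends on the data only through bounds for their local energy norms, and not at all if $\lambda=0$.
\end{corollary}

\begin{proof}
The first claim is Theorem \ref{thm:speed} on $B(L)$. For the second, the computation of Lemma \ref{lem:factor} gives
\begin{equation}\label{eq:compare}
2e_{t,x}[w](s)=\int\varphi_s\big(|\partial_tw|^2+|Dw|^2+(\mathbf C-V+Z_\le)w^2\big)+\int w^2\,b\cdot\nabla\varphi_s .
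\end{equation}
On the annulus where $\nabla\varphi_s\ne0$ we have $\varphi_s-(y-x)\cdot\nabla\varphi_s=2(t-s)+1\ge|\nabla\varphi_s|$. Integrating by parts, we get
\[
\int v^2|\nabla\varphi_s|\le\int v^2\big(\varphi_s-(y-x)\cdot\nabla\varphi_s\big)=\int\varphi_s\big((d+1)v^2+2v\,(y-x)\cdot\nabla v\big).
\]
By Young's inequality the last term of \eqref{eq:compare} is at most $\int\varphi_s(\frac12|Dw|^2+Cw^2)$ in absolute value. So, for large $\mathbf C$, the quantity $e_{t,x}[w](s)$ is comparable to
\[
2\int\varphi_s\,\cE_0(w)(s)=\int_0^1\|w(s)\|^2_{x,2(t-s)+a}\,da .
\]
Now use \eqref{eq:diff} with $r=2t+a$, taking $\tilde u=0$ if $w$ is a single solution. Since $r/(r-s)\le2$,
\[
\|w(s)\|_{x,2(t-s)+a}\le\|w(s)\|_{x,r-s}\le2^K\|w(0)\|_{x,2t+a}.
\]
Square this and integrate in $a$.
\end{proof}

\begin{remark}
The condition $B(x,2t+1)\subset B(L)$ says that the weight lives where the two equations coincide. The statement of \cite[Theorem 4]{Z} asks only for $B(x,2t)\subset B(L)$, but its proof uses the stronger condition. The condition is needed, since solutions with equal data in general differ outside $B(L)$. Under the weaker condition, \eqref{eq:diff} with $r=2t$ still gives the estimate in the cone itself.
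\end{remark}

\begin{remark}
We have used only local bounds on the noise. Suppose that, as in the proofs of \cite{Z}, one also uses global bounds for $W$ in $L^\infty$ and for $e^{2W}Z_>$ in $\cC^{-\alpha}$. Then Remark \ref{rem:besov} provides a bounded triple for $H_R$ when $R<\infty$. In that case Theorem \ref{thm:bounded} applies to $H_R$, and for data in $e^W\cH^1\times L^2$ the constants in the bound for $u^{(R)}$ do not depend on $x$.
\end{remark}

\section{Passing to the whole space}\label{sec:final}

It remains to cut off the coefficients and glue the resulting solutions.

\begin{theorem}[Global well-posedness]\label{thm:main}
Let $d\in\{2,3\}$, and let $W$ and $H$ be as in \eqref{eq:H}. Almost surely the following holds for all $\lambda\ge0$ and $T>0$. For every $(u_0,u_1)\in e^W\cH^1_\loc\times L^2_\loc$, equation \eqref{eq:formal} has a unique weak solution
\[
u\in C([0,T];e^W\cH^1_\loc)\cap C^1([0,T];L^2_\loc).
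\]
Its restriction to a cone $\{(s,y):|y-x|<r-s\}$ is determined by the data on $B(x,r)$. The solution map is continuous, and any two solutions satisfy \eqref{eq:diff}. In particular, in the backward cones of \cite{Z},
\begin{equation}\label{eq:final}
\sup_{0\le s\le t}\|(u-\tilde u)(s)\|_{x,2(t-s)}\le2^K\|(u-\tilde u)(0)\|_{x,2t},\qquad 0<t\le T,
\end{equation}
with $K$ uniform for $x$ in bounded sets and for data in bounded subsets of $e^W\cH^1_\loc\times L^2_\loc$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:noise} and Lemma \ref{lem:factor}, almost surely \eqref{eq:formal} is the equation \eqref{eq:wave} for a triple $(W,b,V)$. Theorem \ref{thm:speed} gives uniqueness, the domain of dependence and \eqref{eq:diff}. The choice $r=2t$ gives \eqref{eq:final}. The choice $x=0$, $r=n+T$ controls $u-\tilde u$ in $\cX_T(B(n))$, which proves continuity.

For existence, let $(W_n,b_n,V_n)=\chi_{B(n)}(W,b,V)$, and take $\vartheta_n\in C_c^\infty$ equal to one on $B(n)$. Theorem \ref{thm:bounded} provides a global solution $u^n$ for this bounded triple, with data
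\[
(e^{W_n}\vartheta_ne^{-W}u_0,\ \vartheta_nu_1)\in e^{W_n}\cH^1\times L^2 .
\]
On $B(n)$ the triple and the data agree with the original ones. By Theorem \ref{thm:speed}, $u^m=u^n$ on $\{|y|+t<n\}$ for all $m\ge n$. These cones exhaust $\R_+\times\R^d$, so the common values define a function $u$. For any ball $U$ and large $n$, the cylinder $[0,T]\times U$ lies in the $n$-th cone. Hence $u\in\cX_T(U)$, and $u$ solves \eqref{eq:wave} in $U$ with the prescribed data.
\end{proof}

Taking $\lambda=1$, the choice \eqref{eq:h} and data in $e^{W_>}\cH^1\times L^2$ gives \cite[Theorem 5]{Z}.

\appendix
\section{Appendix: Construction of the noise terms}

We prove Proposition \ref{prop:noise}. Results of this kind are known, see \cite{GUZ,MvZ}. The Gaussian estimates below are the usual Wiener chaos computations. The commutator $\Gamma_t$ plays the role of the resonant product of \cite{GIP}, and the use of a semigroup to define singular products follows \cite{BB,OW}.

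We drop the superscript $\eps$. All fields below are regularised, all bounds are uniform in $\eps$, and convergence refers to $\eps\to0$.

It suffices to treat $h=0$. Indeed, replacing $W$ by $W+h$ replaces $Z$ by $Z+\Delta h+2\nabla W\cdot\nabla h+|\nabla h|^2$. The pair $(F,g)$ can then be replaced by
\[
\Big(e^{2h}(F+e^{2W}\nabla h),\ \ e^{2h}\big(g-2F\cdot\nabla h-e^{2W}|\nabla h|^2\big)\Big),
\]
which involves only $h$ and $\nabla h$. So let $W=X+Y$. Then
\[
Z=W+2\tau+Q,\qquad \tau:=\nabla X\cdot\nabla Y,\qquad
Q:=\begin{cases}|\nabla X|^2-\E|\nabla X|^2,&d=2,\\ |\nabla Y|^2-\E|\nabla Y|^2,&d=3.\end{cases}
\]
These fields are jointly stationary and smooth, with derivatives of polynomial growth. For any of them we write $X_t=e^{t\Delta}X$, and so on. We also set
\[
\Gamma_t:=e^{t\Delta}(X\tau)-X_t\tau_t .
\]

Say that a family $(A_t)_{0<t\le1}$ of such fields has \emph{order} $\beta$ if, for all $j\ge0$, $1\le p<\infty$ and $\kappa>0$, the variable $\nabla^jA_t(0)$ converges in $L^p(\Omega)$ for each $t$, and
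\[
\|\nabla^jA_t(0)\|_{L^p(\Omega)}\lesssim t^{\beta-j/2-\kappa}.
\]
Orders add under products, and a derivative lowers the order by $\frac12$. For $p>d$, Morrey's inequality on balls of radius $\sqrt t$ gives
\[
\|A_t\|_{L^\infty(B(n))}\lesssim t^{-d/(2p)}\big(\|A_t\|_{L^p(B(n+1))}+t^{1/2}\|\nabla A_t\|_{L^p(B(n+1))}\big).
\]
Taking $p$ large and using stationarity and dominated convergence, we find that
\begin{equation}\label{eq:integrable}
\text{a family of order $\beta>-1$ converges in }L^1\big(\Omega\times(0,1);C(\overline{B(n)})\big)\text{ for every }n.
\end{equation}

\begin{lemma}\label{lem:gauss}
The families $X_t$, $Y_t$, $\nabla Y_t$, $Q_t$ and $\Gamma_t$ have order $0$. The families $\nabla X_t$ and $\tau_t$ have order $-\frac14$.
\end{lemma}

\begin{proof}
Write $\xi(x)=\int e^{ik\cdot x}\hat\xi(dk)$ for the unregularised noise. The field with \emph{kernel} $f(k_1,\dots,k_n)$ is the multiple Wiener--It\^o integral
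\[
\int f(k_1,\dots,k_n)\,e^{ik\cdot x}\prod_{j=1}^n\hat\eta(\eps k_j)\hat\xi(dk_j),\qquad k:=k_1+\dots+k_n .
\]
We use two standard facts \cite{Janson,Major}. By the isometry and hypercontractivity, the $L^p(\Omega)$ norm of this integral is at most $C_{n,p}\|f\prod_j\hat\eta(\eps k_j)\|_{L^2}$. By the product formula, the product of two such fields is a sum over all partial pairings between the variables of the two kernels. Each pair is set equal to $(l,-l)$ and integrated against the even measure $\nu(dl)=(2\pi)^{-d}|\hat\eta(\eps l)|^2dl$.

Say that $f$ has \emph{type} $a$ if $|f|\le\bar f$ for some $\bar f$, independent of $\eps$ and $t$, with
\[
\int_{k_1+\dots+k_n=k}\bar f^{\,2}\lesssim\jb{k}^{-a+\kappa}\qquad\text{for all }\kappa>0.
\]
Recall the elementary bound
\begin{equation}\label{eq:conv}
\int_{\R^d}\jb{l}^{-a}\jb{k-l}^{-a'}dl\lesssim\jb{k}^{d-a-a'+\kappa},\qquad a,a'\le d<a+a',
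\end{equation}
where $\kappa=0$ is allowed if $a,a'<d$. For such exponents, a tensor product of kernels of types $a$ and $a'$ has type $a+a'-d$. Also, for $a\le d$ and $t\le1$,
\[
\int|k|^{2j}e^{-t|k|^2/2}\jb{k}^{-a+\kappa}dk\lesssim t^{-j-(d-a+\kappa)/2}.
\]
This gives the following criterion.
\begin{itemize}
\item[$(*)$] Suppose that the kernel of $A_t$ converges pointwise and is $\lesssim t^{\gamma-\kappa}e^{-t|k|^2/4}|f|$ for all $\kappa>0$, with $f$ of type $a\le d$. Then $A_t$ has order $\gamma-(d-a)/4$.
\end{itemize}
In every use below, pointwise convergence follows by dominated convergence from the bounds given.

The kernel of $X$ is $\jb{k}^{-2}$, of type $4$. That of $\nabla X$ is the odd function $q(k)=ik\jb{k}^{-2}$, of type $2$. If $d=2$, then $Y=\tau=\Gamma_t=0$, and $Q$ has the kernel $q(k_1)\cdot q(k_2)$, of type $2$. So $(*)$ proves the lemma in this case.

Let $d=3$. Now $q(k_1)\cdot q(k_2)$ has type $1$, so the kernel of $Y$ has type $5$. The kernel
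\[
y(k_1,k_2)=\big(q(k_1)\cdot q(k_2)\big)\,q(k_1+k_2)
\]
of $\nabla Y$ has type $3$. By $(*)$ this settles $X_t$, $Y_t$ and their gradients.

\emph{The field $Q$.} It has two kernels. The first, $y(k_1,k_2)\cdot y(k_3,k_4)$, has type $3$. The second is $4\int y(k_1,l)\cdot y(k_2,-l)\,\nu(dl)$. By \eqref{eq:conv}, $\|y(k_1,\cdot)\|_{L^2}\lesssim\jb{k_1}^{-3/2}$. By Cauchy--Schwarz the second kernel is thus $\lesssim\jb{k_1}^{-3/2}\jb{k_2}^{-3/2}$, again of type $3$.

\emph{The field $\tau$.} Its kernels are $\theta_3=y(k_1,k_2)\cdot q(k_3)$, of type $2$, and
\[
\theta_1(k)=2\int y(k,l)\cdot q(-l)\,\nu(dl)=2\int\big(q(k)\cdot q(l)\big)\,\big(q(k+l)-q(l)\big)\cdot q(-l)\,\nu(dl).
\]
The subtracted term integrates to zero because it is odd in $l$. For $|l|>2\jb{k}$ use $|q(k+l)-q(l)|\lesssim|k|\jb{l}^{-2}$. For the other $l$ use $\jb{l}^{-2}|q(k+l)-q(l)|\lesssim\jb{l}^{-3}+\jb{k+l}^{-3}$. This gives $|\theta_1(k)|\lesssim\jb{k}^{-1}\log(2+|k|)$, so $\theta_1$ has type $2$ as well.

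\emph{The field $\Gamma_t$.} Expand both products in its definition. Let $\ell$ be the variable of $X$, and $k$ the sum of the unpaired variables. The kernels of $\Gamma_t$ are those of $X\tau$, with the factor
\[
m_t(\ell,k)=e^{-t|k|^2}-e^{-t|\ell|^2-t|k-\ell|^2}
\]
inserted before any integration in $\ell$. Both $|k|^2$ and $|\ell|^2+|k-\ell|^2$ are at least $|k|^2/2$, and they differ by at most $2|\ell|(|\ell|+|k|)$. Treating $t|\ell|^2\ge1$ and $t|\ell|^2<1$ separately, we get
\[
|m_t(\ell,k)|\le e^{-t|k|^2/2}\min\{1,\,2t|\ell|(|\ell|+|k|)\}\lesssim t^{1/4}|\ell|^{1/2}e^{-t|k|^2/4}.
\]
There are four cases.
\begin{enumerate}[i.]
\item $X$ is not paired. The kernels are $\lesssim t^{1/4}e^{-t|k|^2/4}$ times the tensor product of $\jb{\ell}^{-3/2}$ with $|\theta_1|$ or $|\theta_3|$. This product has type $2$, so $(*)$ gives order $0$.

\item $X$ is paired with a variable of $y$ in $\theta_3$. By \eqref{eq:conv} the kernel is
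\[
\lesssim t^{1/4}e^{-t|k|^2/4}\jb{k_1}^{-1}\jb{k_2}^{-1}\int\jb{l}^{-5/2}\jb{k_1+l}^{-1}dl\lesssim t^{1/4}e^{-t|k|^2/4}\jb{k_1}^{-3/2}\jb{k_2}^{-1}.
\]
Since $\jb{k_1}^{-3/2}\jb{k_2}^{-1}$ has type $2$, the order is $0$.

\item $X$ is paired with the last variable of $\theta_3$. The kernel is $y(k_1,k_2)\cdot\int m_t(-l,k)\jb{l}^{-2}q(l)\,\nu(dl)$. The first term of $m_t$ contributes zero, by oddness. The second is at most $e^{-t|k|^2/4}e^{-t|l|^2/2}$ in absolute value. So the kernel is $\lesssim t^{-\kappa}e^{-t|k|^2/4}|y|$, and the order is $0$.

\item $X$ is paired with the variable of $\theta_1$. This term is the constant $\E[X\tau]-\E[X_t\tau_t]$. Here
\[
\E[X_t\tau_t]=\int e^{-2t|l|^2}\jb{l}^{-2}\theta_1(l)\,\nu(dl)
\]
converges and is $O(t^{-\kappa})$. By stationarity,
\[
2\E[X\tau]=\E[\nabla(X^2)\cdot\nabla Y]=-\E[X^2\Delta Y]=\E\big[X^2(|\nabla X|^2-\E|\nabla X|^2)\big]-\E[X^2Y].
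\]
The first term on the right vanishes, because $X(0)$ and $\nabla X(0)$ are jointly Gaussian and uncorrelated. The second is bounded and converges, because the kernels of $X$ and $Y$ are square integrable.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:noise}]
Set $G_t=Z_t+4\Gamma_t$ and $\Phi_t=e^{2W_t}G_t$. Since $\Gamma_0=0$, the fundamental theorem of calculus gives $e^{2W}Z=\Phi_0=\dv F+g$, with
\[
F=-\int_0^1\nabla\Phi_t\,dt,\qquad g=\Phi_1-\int_0^1(\partial_t-\Delta)\Phi_t\,dt .
\]
We have $(\partial_t-\Delta)G_t=8\nabla X_t\cdot\nabla\tau_t$. Therefore
\begin{align*}
\nabla\Phi_t&=e^{2W_t}\big(\nabla G_t+2G_t\nabla W_t\big),\\
(\partial_t-\Delta)\Phi_t&=e^{2W_t}\big(8\nabla X_t\cdot\nabla\tau_t-4\nabla W_t\cdot\nabla G_t-4|\nabla W_t|^2G_t\big)\\
&=-4e^{2W_t}\big(2\nabla Y_t\cdot\nabla\tau_t+\nabla W_t\cdot\nabla(W_t+Q_t+4\Gamma_t)+|\nabla W_t|^2G_t\big).
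\end{align*}
The term $\nabla X_t\cdot\nabla\tau_t$, of order $-1$, has cancelled. By Lemma \ref{lem:gauss}, $G_t$ and $\nabla W_t$ have order $-\frac14$, and the brackets in the first and last lines have order $-\frac34$. So \eqref{eq:integrable} applies to both brackets.

It also applies to $\Delta W_t$. The formula $W_t=W_1-\int_t^1\Delta W_s\,ds$ then shows that $W_t(x)$, and hence $e^{2W_t(x)}$, converges in probability uniformly on $[0,1]\times\overline{B(n)}$. It follows that $W$, $F$ and $g$ converge locally uniformly in probability.

Finally, for \eqref{eq:h} write $(1-\Delta)^{-1}\tau=\int_0^\infty e^{-t}\tau_t\,dt$. The integral over $(0,1)$ converges in probability in $C^1_\loc$, by \eqref{eq:integrable} for $\tau_t$ and $\nabla\tau_t$. For $t\ge1$ we have $\nabla^j\tau_t=e^{(t-1)\Delta}\nabla^j\tau_1$, and the heat semigroup does not increase the $L^p(\Omega)$ norm of a stationary field. By Morrey's inequality the remaining integral converges in the same sense.
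\end{proof}

\end{document}
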